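\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hyperconvexity and the Bergman Projection]{Hyperconvexity and Sobolev Regularity of the Bergman Projection on Smoothly Bounded Stein Domains in Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a relatively compact Stein domain with smooth boundary in an arbitrary complex surface. We will show that $\Omega$ is hyperconvex if and only if its Diederich-Forn{\ae}ss index is positive, and that this fails exactly when $\partial\Omega$ contains a compact complex curve or is Levi-flat with trivial holonomy. When $\partial\Omega$ contains compact curves and the Levi form vanishes to second order along them, we will show that the invariant Bergman projection is continuous in $W^s$ for some $s>0$ if and only if the linear holonomy group of every such curve is discrete.
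\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact Stein domain with $C^\infty$ boundary in a complex manifold $M$ of dimension $n$. The $L^2$ inner product of $(n,0)$-forms requires no metric, so the orthogonal projection $P$ onto the holomorphic $(n,0)$-forms is intrinsic to $\Omega$. As in \cite{Har24}, we call $P$ the invariant Bergman projection. The domain is hyperconvex if it carries a smooth, negative, strictly plurisubharmonic function tending to zero at the boundary. Its Diederich-Forn{\ae}ss index is positive if this function can be taken of the form $-(-\rho)^\eta$, with $\rho$ a defining function and $\eta>0$. We will be concerned with two questions:
\begin{enumerate}
\item When is $\Omega$ hyperconvex, and when is its index positive?
\item When is $P$ continuous in the Sobolev space $W^s_{n,0}(\Omega)$ for some $s>0$?
\end{enumerate}

In $\mathbb{C}^n$ the answer to both is ``always.'' Diederich and Forn{\ae}ss \cite{DiFo77} proved that the index is positive, and Berndtsson and Charpentier \cite{BeCh00} deduced regularity for $s<\eta/2$. Barrett's work on the worm domains \cite{Bar92} shows that no single $s>0$ serves for all domains. Ohsawa and Sibony \cite{OhSi98} extended positivity of the index to $\mathbb{CP}^n$, and Sibony \cite{Sib18} proved it in any manifold provided that $\partial\Omega$ supports no positive $\ddbar$-closed current of bidimension $(1,1)$. Sibony's condition is not necessary, since every compact Levi-flat hypersurface supports such a current. For real-analytic Levi-flat hypersurfaces in algebraic surfaces, Canales Gonz\'alez \cite{Can17}, building on Deroin and Kleptsyn \cite{DeKl07} and Brunella \cite{Bru08}, showed that the complement is strongly pseudoconvex when there is no transverse invariant measure.

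In the other direction, Diederich and Ohsawa \cite{DiOh82} found smoothly bounded Stein domains in surfaces with a compact curve in the boundary; see also \cite{Bar86}. Such a curve is an obstruction to positivity of the index (Proposition 5.7 in \cite{AdYu21}). Harrington \cite{Har24} studied an explicit family of these domains by mapping them to Reinhardt domains. He found that they are not hyperconvex, and that $P$ nevertheless retains some Sobolev regularity.

In the present paper, we will answer the first question for all smoothly bounded Stein domains in complex surfaces. The surface need not be compact or K\"ahler.

\begin{thm}
\label{thm:hyperconvex}
Let $\Omega$ be a relatively compact Stein domain with smooth boundary in a complex surface with Hermitian form $\omega$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is hyperconvex.
\item There are a smooth defining function $\rho$ and constants $\eta,c>0$ such that $i\ddbar(-(-\rho)^\eta)\geq c(-\rho)^\eta\omega$ on $\Omega$.
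\item No nonzero closed positive $(1,1)$-current is supported in $\partial\Omega$.
\item $\partial\Omega$ contains no compact complex curve, and $\partial\Omega$ is not a Levi-flat hypersurface whose Levi foliation has trivial holonomy.
\end{enumerate}
\end{thm}

Thus, if there is one strictly pseudoconvex boundary point, a compact curve is the only possible obstruction to the theorem of Diederich and Forn{\ae}ss, and it always destroys hyperconvexity. The equivalence fails in dimension three (Remark \ref{rem:threefold}). We do not know whether the Levi-flat exception in (4) actually occurs for a Stein domain.

When (2) holds, the method of \cite{BeCh00} applies to $P$. The second question is therefore mainly about boundaries containing a compact curve $S$. The normal bundle of $S$ has a natural flat structure with positive transition constants (Definition \ref{defn:holonomy}). We call its monodromy group $G(S)\subset\mathbb{R}^+$ the \emph{linear holonomy group}. The Levi form vanishes to at least second order along $S$, and we call $S$ \emph{nondegenerate} if it is bounded below on $\partial\Omega$ near $S$ by a positive multiple of $\dist(\cdot,S)^2$.

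\begin{thm}
\label{thm:Bergman}
Let $\Omega$ be as in Theorem \ref{thm:hyperconvex}. Suppose that $\partial\Omega$ is not Levi-flat and that every compact complex curve $S\subset\partial\Omega$ is nondegenerate. Then $P$ is continuous in $W^s_{2,0}(\Omega)$ for some $s>0$ if and only if $G(S)$ is discrete for every such $S$.
\end{thm}

The domains of \cite{Har24} have one nondegenerate elliptic curve in the boundary, with $G(S)=e^{4\pi\mathbb{Z}}$. Theorem \ref{thm:Bergman} shows that their regularity comes from this arithmetic property and does not depend on symmetry or on the genus. It also shows that such regularity is exceptional. In Corollary \ref{cor:examples} we attach a real-analytic Stein domain to each nonzero class in $H^1(S,\mathbb{R})$, and for almost every class $P$ is irregular in every Sobolev space of positive order. Total irregularity was known for unbounded worm domains \cite{KMPS23}, and Edholm and McNeal \cite{EdMc17} found a rational/irrational dichotomy for $L^q$ regularity on generalized Hartogs triangles. We do not compute the optimal exponent $s$, and we do not treat $P$ when there are degenerate curves.

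To prove that (3) implies (2), we use Hahn-Banach duality as in \cite{Sul76,Sib18,Can17}, together with a formula of the type ``entropy equals dimension times exponent'' (see \cite{Led83,DeKl07}). Our boundary is not foliated, so we prove the formula directly. For the converse, we build barriers near a compact curve in the spirit of Ueda \cite{Ued83}, whose theory was applied to Levi-flat hypersurfaces by Barrett \cite{Bar90}. In the Levi-flat case we estimate a Monge-Amp\`ere mass; compare \cite{AdBr15,FuSh16}. Theorem \ref{thm:hyperconvex} will follow from Propositions \ref{prop:closed}, \ref{prop:DF}, \ref{prop:curve}, and \ref{prop:flat}.

Since $\dbar$ need not have closed range on a smoothly bounded Stein domain \cite{ChSh15}, we do not use the $\dbar$-Neumann operator for Theorem \ref{thm:Bergman}. We show that the only part of a $(1,0)$-form not controlled by the basic estimate is nearly constant along a model foliation near $S$. This foliation has closed leaves precisely when $G(S)$ is discrete. The two directions are Theorems \ref{thm:regularity} and \ref{thm:irregularity}.

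\section{Basic Properties}

Throughout, $\Omega\subset M$ is as in Theorem \ref{thm:hyperconvex}. Its boundary $\Sigma$ is pseudoconvex, and it is connected because a Stein surface has one end. Let $\rho$ be a defining function, and set $\delta=-\rho$, $d^c=i(\dbar-\partial)$, and $\theta=d^c\rho|_\Sigma$. Let $\pi$ be the nearest point projection to $\Sigma$. For a local unit $(1,0)$ vector field $L$ with $L\rho=0$, put
\[
\LL f=\ddbar f(L,\bar L),\qquad\lambda=\LL\rho,\qquad K=\{p\in\Sigma:\lambda(p)=0\}.
\]
We fix a smooth increasing function $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. The symbol $\{\chi_j\}$ denotes a partition of unity subordinate to the finite cover in use.

\begin{lem}
\label{lem:coordinates}
Near each point of a smooth complex curve in $\Sigma$ there are holomorphic coordinates $(z,w)$ in which the curve is $\{w=0\}$ and
\begin{equation}
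\label{eq:normal}
\rho=-e^{g(z)}\im w+O(|w|^2).
\end{equation}
\end{lem}

\begin{proof}
If the curve is $\{w=0\}$, then $\rho=-e^{g(z)}\im(e^{ia(z)}w)+O(|w|^2)$ with $g$ and $a$ real. The limit of $\epsilon^{-1}\rho(z,\epsilon w)$ as $\epsilon\to0^+$ defines the Levi pseudoconvex domain $-a(z)<\arg w<\pi-a(z)$. Hence $a$ and $-a$ are both subharmonic. We multiply $w$ by a nonvanishing holomorphic function of $z$ with argument $a$.
\end{proof}

Near any point of $\Sigma$, choose a holomorphic function $z$ vanishing there with $dz\neq0$ on $\ker\theta$. Let $X_1,X_2$ be the lifts to $\ker\theta$ of the two real coordinate fields of the $z$-plane. Parametrize $\Sigma\cap\{z=0\}$ by $x$, and assign the coordinates $(z,x)$ to the image of $x$ under the time one flow of $(\re z)X_1+(\im z)X_2$. We call a small chart $D\times I$ of this kind a \emph{box}, and we orient $I$ so that $\theta(\partial_x)=e^{\phi}>0$. On $K$ the bracket $[X_1,X_2]$ is annihilated by $\theta$ and $dz$, so it vanishes. Consequently
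\begin{equation}
\label{eq:squares}
\LL f=c\,(X_1^2+X_2^2)f\quad\text{on }K,
\end{equation}
where $c$ is a smooth positive function.

A closed set $\Lambda\subset K$ is \emph{saturated} if it is invariant under the flows of sections of $\ker\theta$. The flows of $X_1$ and $X_2$ commute on such a set. Hence $\Lambda$ meets a box in a union of \emph{plaques} $D\times\{x\}$, each of which is a complex curve, and the plaques join to form leaves. Along a plaque,
\begin{equation}
\label{eq:g_phi}
g-\phi\text{ is locally constant.}
\end{equation}
Indeed, \eqref{eq:normal} gives $d\theta=dg\wedge\theta$ there. On the other hand, $\theta$ annihilates the radial vector field $R$ of $D$ throughout the box, so $d\theta(R,\partial_x)=R(e^\phi)$. Thus $Rg=R\phi$.

We call a probability measure $\mu$ on $K$ \emph{harmonic} if $\int\LL f\,d\mu=0$ for all $f\in C^\infty(M)$. It defines a positive current by $\langle T_\mu,i\varphi\rangle=\int\varphi(L,\bar L)\,d\mu$. Every closed positive current $T$ supported in $\Sigma$ is a multiple of some $T_\mu$. To see this, test $T$ against $i\ddbar\rho^2$ to find that it is directed by $L$, and then against $i\ddbar\rho$ to find that it is supported in $K$. For foliations, the local description below is due to Garnett \cite{Gar83}.

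\begin{lem}
\label{lem:harmonic}
The support of a harmonic measure $\mu$ is saturated. In a box,
\begin{equation}
\label{eq:disintegration}
T_\mu=\int Y_x\,[D\times\{x\}]\,d\nu(x),
\end{equation}
where $\nu$ is a positive measure and each $Y_x$ is a positive harmonic function with $Y_x(0)=1$. The current $T_\mu$ is closed if and only if $Y_x\equiv1$ for $\nu$-almost every $x$ in every box.
\end{lem}

\begin{proof}
Suppose that a small closed coordinate ball $\{q\geq0\}$ in $\Sigma$, with $q$ quadratic, meets $\supp\mu$ only at a point $p$ of its boundary. If $X_1q(p)\neq0$ or $X_2q(p)\neq0$, then for small $\epsilon>0$ the $C^2$ function $f=(q+\epsilon)_+^3$ satisfies $\LL f\geq0$ on $\supp\mu$ and $\LL f(p)>0$, by \eqref{eq:squares}. This is impossible. Bony's theorem (Th\'eor\`eme 2.1 in \cite{Bon69}) says that a closed set is invariant under a smooth vector field which is tangent to all such exterior spheres at the points of contact. Hence $\supp\mu$ is saturated.

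On the plaques, $X_1^2+X_2^2$ is the Laplacian in $z$. Testing with products $f_1(z)f_2(x)$ shows that, for each Borel set $E\subset I$, the projection of $c\mu|_{D\times E}$ to $D$ is a nonnegative harmonic function. Harnack's inequality and the Radon-Nikodym theorem give \eqref{eq:disintegration}. The last assertion follows by differentiating \eqref{eq:disintegration}.
\end{proof}

\begin{prop}
\label{prop:closed}
If $T\neq0$ is a closed positive current supported in $\Sigma$, then either $\supp T$ contains a compact complex curve, or $\Sigma$ is Levi-flat and has a transverse invariant measure with full support and no atoms. Conditions (3) and (4) of Theorem \ref{thm:hyperconvex} are equivalent.
\end{prop}

\begin{proof}
The measures $\nu$ of Lemma \ref{lem:harmonic} are invariant under holonomy. Assume that $\supp T$ has no compact leaf. Then $\nu$ has no atoms, because the leaf through an atom would meet each box in finitely many plaques. Let $\Lambda\subset\supp T$ be a minimal nonempty saturated set. Its frontier in $\Sigma$ and the union of its non-isolated plaques are saturated. Therefore either $\Lambda=\Sigma$ or $\Lambda$ is transversally a Cantor set.

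In the second case, cover $\Lambda$ by finitely many relatively compact boxes whose transversals have endpoints off $\Lambda$. Cover their overlaps in $\Lambda$ by finitely many smaller boxes of the same kind. On each of these, the holonomy of $\supp T$ is the restriction of a smooth diffeomorphism $x\mapsto\tilde x(z_0,x)$ between compact intervals. These maps generate a pseudogroup which preserves $\nu$ and has a Cantor minimal set. By Sacksteder's theorem (Theorem 1 in \cite{Sac65}), such a finitely generated $C^2$ pseudogroup contains an element that fixes a point of the minimal set with derivative less than one. This point lies in $\supp\nu$, so invariance makes it an atom, a contradiction. Hence $\Lambda=\Sigma$.

An increasing germ which fixes a point and preserves a measure of full support is the identity. Thus (4) implies (3). Conversely, a compact curve defines a closed positive current. So does a Levi foliation with trivial holonomy, because a $C^2$ codimension one foliation without holonomy on a compact manifold has a transverse invariant measure (Theorem 6 in \cite{Sac65}).
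\end{proof}

By Lemma \ref{lem:harmonic}, the irreducible compact curves in $\Sigma$ are smooth and pairwise disjoint. Let $S$ be one of them. Cover it by charts $(z_j,w_j)$ as in Lemma \ref{lem:coordinates} which induce a good cover of $S$. On $S$ the holomorphic function $w_j/w_k$ is positive, so it is a constant $e^{c_{jk}}$. By Hodge theory there are real harmonic functions $h_j(z_j)$ with $h_j-h_k=c_{jk}$ on $S$.

\begin{defn}
\label{defn:holonomy}
Let $\alpha$ be the harmonic one-form on $S$ given locally by $dh_j$. We set $G(S)=\{\exp\int_\Gamma\alpha:\Gamma\in H_1(S,\mathbb{Z})\}$.
\end{defn}

Up to a constant factor, $\alpha$ represents the class studied by Boas and Straube \cite{BoSt93}. Put $\zeta_0=\sum\chi_je^{-h_j}w_j$, and multiply $\rho$ by a positive function so that $d\delta=d\im\zeta_0$ along $S$. Then $\zeta=\re\zeta_0+i\delta$ satisfies
\[
\zeta=e^{-h_j}w_j+O(|w_j|^2),\qquad\Omega=\{\im\zeta>0\}\text{ near }S.
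\]
We write $\zeta=re^{i\vartheta}$ and $t=-\log r$. On $\Omega$ near $S$,
\begin{equation}
\label{eq:log_zeta}
-t+i\vartheta=\log w_j-h_j+O(r).
\end{equation}
Here and below, a bound $O(r)$ persists under differentiation with respect to $z_j$, $\log w_j$, and their conjugates.

\section{Construction of Exhaustion Functions}

Let $N$ be a $(1,0)$ vector field near $\Sigma$ with $N\rho=1$. Write $\lambda=\lambda\circ\pi+\delta\,\lambda_1\circ\pi+O(\delta^2)$ and $b=\ddbar\rho(L,\bar N)$, and define $\kappa=\lambda_1-|b|^2$ on $\Sigma$. For real $f\in C^\infty(M)$, the matrix of $\ddbar(f-\log\delta)$ in the frame $\{L,\delta N\}$ is
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}\lambda/\delta+\kappa+\LL f+|b|^2&b\\\bar b&1\end{pmatrix}+O(\delta),
\end{equation}
where $\lambda$, $\kappa$, $\LL f$, and $b$ are evaluated at the nearest boundary point.

On a plaque we have
\begin{equation}
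\label{eq:kappa}
\kappa=-\LL g=-\LL\phi.
\end{equation}
Indeed, by \eqref{eq:matrix}, $\kappa(p)$ is the limit along the normal at $p$ of the minimum of $\ddbar(-\log\delta)(Z,\bar Z)$ over $Z\in L+\mathbb{C}N$. When we dilate $w$ in \eqref{eq:normal}, $-\log\delta$ converges smoothly, up to additive constants, to $-g(z)-\log\im w$, and the direction of $N$ converges to that of $\partial_w$. This gives the first equality, and \eqref{eq:g_phi} gives the second.

The following lemma is the main step.

\begin{lem}
\label{lem:entropy}
If $\mu$ is an extreme point of the set of harmonic measures, then there is a constant $\mathcal{D}\geq0$ such that
\begin{equation}
\label{eq:entropy}
\int|L\log Y_x|^2\,d\mu=\mathcal{D}\int\kappa\,d\mu.
\end{equation}
In particular, $\int\kappa\,d\mu>0$ unless $T_\mu$ is closed.
\end{lem}

\begin{proof}
The integrand on the left does not depend on the box. Cover $\supp\mu$ by finitely many boxes. For $p=(z,x)\in\supp\mu$ near $\supp\chi_j$ and large $s$, set
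\[
u_j(p,s)=-\log\int_{|x'-x|\leq e^{-s}}Y_{x'}(z)\,d\nu(x').
\]
This function is bounded below and increasing in $s$. The integral is positive and harmonic in $z$, so $|Lu_j|\leq C$ and $\LL u_j=|Lu_j|^2$ along plaques. By Lebesgue's differentiation theorem and Harnack's inequality, $Lu_j\to-L\log Y_x$ almost everywhere as $s\to\infty$. Dividing $I$ into intervals of length $e^{-s}$, we see that the set of $x$ with $\nu([x-e^{-s},x+e^{-s}])\leq ae^{-s}$ has $\nu$-measure at most $Ca$, for every $a>0$. Hence
\begin{equation}
\label{eq:u_bound}
\norm{u_j(\cdot,s)}_{L^2(\mu)}\leq Cs.
\end{equation}

Fix $k\in C_0^\infty((1,2))$ with $k\geq0$ and $\int k=1$, and let $k_R(s)=R^{-1}k(s/R)$. Define
\[
U_j=\int k_R(s-\phi_j)u_j\,ds,\qquad\mathcal{D}_j=-\int k_R'(s-\phi_j)u_j\,ds.
\]
Monotonicity gives $\mathcal{D}_j\geq0$, and \eqref{eq:u_bound} shows that $\mathcal{D}_j$ is bounded in $L^2(\mu)$. Both $\int k_R'(s-\phi_j)Lu_j\,ds$ and $\int k_R''(s-\phi_j)u_j\,ds$ are $O(1/R)$ in $L^2(\mu)$. Differentiating along plaques and using \eqref{eq:kappa}, we obtain
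\begin{equation}
\label{eq:LU}
\LL U_j=|L\log Y_x|^2-\kappa\mathcal{D}_j+o(1),\qquad L\mathcal{D}_j=o(1)
\end{equation}
in $L^2(\mu)$ as $R\to\infty$.

We next compare two boxes. Put $v_j(p,s)=u_j(p,s+\phi_j(p))$. At $p$, the change of transverse coordinate from box $j$ to box $l$ has derivative $e^{\phi_j-\phi_l}$. On an interval of length $O(e^{-s})$ about $p$, this change is affine up to $O(e^{-2s})$, and the new coordinate $z$ varies by $O(e^{-s})$. Since \eqref{eq:disintegration} describes the same current in both boxes, Harnack's inequality gives
\[
v_l(p,s-\epsilon)-\epsilon\leq v_j(p,s)\leq v_l(p,s+\epsilon)+\epsilon
\]
for $s\geq R$ and $\epsilon=Ce^{-R}$. By monotonicity,
\[
\int_R^{2R}|v_j-v_l|\,ds\leq Ce^{-R}\bigl(R+|v_l(p,2R+1)|\bigr).
\]
Thus $U_j-U_l\to0$ and $\mathcal{D}_j-\mathcal{D}_l\to0$ in $L^2(\mu)$ on $\supp\chi_j\cap\supp\chi_l$.

Along a subsequence, the $\mathcal{D}_j$ therefore converge weakly to a single function $\mathcal{D}\geq0$. By \eqref{eq:LU} it is constant on almost every plaque. For each $a>0$, the measure $\min(\mathcal{D},a)\mu\leq a\mu$ then annihilates the range of $\LL$. Extremality forces $\mathcal{D}$ to be constant.

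Finally, integration by parts on plaques gives $\int\chi_j\LL F\,d\mu=\int b_jF\,d\mu$, where $b_j=Y_x^{-1}\LL(\chi_jY_x)$ is bounded. Since $\mu$ is harmonic, $\sum b_j=0$ almost everywhere. With $U=\sum\chi_lU_l$, it follows that
\[
\sum_j\int\chi_j\LL U_j\,d\mu=\sum_j\int b_j(U_j-U)\,d\mu\to0.
\]
Substituting \eqref{eq:LU} proves \eqref{eq:entropy}.
\end{proof}

\begin{prop}
\label{prop:DF}
In Theorem \ref{thm:hyperconvex}, (3) implies (2).
\end{prop}

\begin{proof}
By Lemma \ref{lem:entropy} and the Krein-Milman theorem, $\int\kappa\,d\mu>0$ for every harmonic measure. We claim that $\kappa+\LL f>0$ on $K$ for some real $f\in C^\infty(M)$. Otherwise the subspace $\{\LL f|_K\}$ of $C(K)$ misses the open convex set $\{F:F+\kappa>0\}$, and the Hahn-Banach theorem produces a harmonic measure with $\int\kappa\,d\mu\leq0$.

Since $\lambda>0$ on $\Sigma\setminus K$, the matrix \eqref{eq:matrix} is now uniformly positive definite for small $\delta$. Hence $\psi=f-\log\delta$ satisfies
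\begin{equation}
\label{eq:Oka}
i\ddbar\psi\geq c(\omega+i\partial\psi\wedge\dbar\psi)
\end{equation}
on a set $\{\psi>a\}$. Let $\Theta$ be smooth, convex, constant on $(-\infty,a+1]$, and the identity on $[a+2,\infty)$. As $\Omega$ is Stein, some $v\in C_0^\infty(\Omega)$ is strictly plurisubharmonic near $\{\psi\leq a+2\}$. Replace $\psi$ by $\Theta(\psi)+\epsilon v$ with $\epsilon$ small. Then \eqref{eq:Oka} holds on all of $\Omega$ with a smaller $c$, and the defining function $-e^{-\psi}$ satisfies (2) for $0<\eta<\min(c,1)$.
\end{proof}

\section{Obstructions to Hyperconvexity}

Clearly (2) implies (1) in Theorem \ref{thm:hyperconvex}. To prove that (1) implies (3), we treat the two cases of Proposition \ref{prop:closed} in turn.

\begin{prop}
\label{prop:curve}
If $\Sigma$ contains a compact complex curve $S$, then $\Omega$ is not hyperconvex.
\end{prop}

\begin{proof}
We will find a relatively closed set $\mathcal{C}\subset\Omega$ with $\overline{\mathcal{C}}\cap\Sigma\subset S$ and smooth functions $\Phi,\Psi$ on $\mathcal{C}$ such that:
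\begin{enumerate}
\item[(a)] $\Phi$ is bounded, $\Phi\leq-\frac12$ on the frontier of $\mathcal{C}$ in $\Omega$ outside a compact set, and $\Phi\to0$ along some sequence tending to $S$;
\item[(b)] $\Psi\leq0$ and $\Psi\to-\infty$ at $S$;
\item[(c)] for $0<\epsilon\leq1$, $\ddbar(\Phi+\epsilon\Psi)$ has a positive eigenvalue at each point.
\end{enumerate}
This suffices. If $u$ is a negative plurisubharmonic exhaustion, then $Au+\Phi\leq-\frac12$ on the frontier of $\mathcal{C}$ for a large constant $A$. By (c), $Au+\Phi+\epsilon\Psi$ has no interior maximum, so it is at most $-\frac12$ on $\mathcal{C}$. Letting $\epsilon\to0$ and then approaching $S$ contradicts (a).

We will use the following observation. A nonzero harmonic form $dh$ on $S$ has finitely many zeros. If $b$ is a small positive multiple of a function with positive Laplacian at those zeros, then for a given $a>0$ both $a|h_z|^2+b_{z\bar z}$ and $|b_z-ah_z|^2+b_{z\bar z}$ are positive on $S$. We extend $b$ smoothly off $S$.

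\emph{Suppose that $\alpha\neq0$.} Take $\mathcal{C}=\{0<r\leq r_0,\ |\vartheta-\frac\pi2|\leq\frac\pi4\}$ and
\[
\Phi=-\left(\vartheta-\tfrac\pi2\right)^2+r^{1/2}e^b,\qquad\Psi=\log r.
\]
By \eqref{eq:log_zeta},
\[
(\Phi+\epsilon\Psi)_{z\bar z}=r^{1/2}e^b\left(|b_z-\tfrac12(h_j)_z|^2+b_{z\bar z}\right)+O(r).
\]
Thus (a)--(c) hold for small $r_0$.

\emph{Suppose that $\alpha=0$.} After multiplying the $w_j$ by constants, we have $w_j=w_k+O(|w_k|^2)$, and $\Omega$ contains all points with $w_j\neq0$ small and $|\arg w_j|\leq\frac\pi3$. The normal bundle of $S$ is trivial. By the definition of Ueda's type and Theorem 3 in \cite{Ued83}, there are two possibilities.

If the type is infinite, $S$ is the divisor of a holomorphic function $w$ on a neighborhood. We may normalize it so that $w=w_j+O(|w_j|^2)$. Then $\{w=\epsilon\}$ is a compact curve in the Stein manifold $\Omega$, which is impossible. So the type is a finite number $n\geq1$. This means that, after changing the $w_j$ by terms of order at least two, the functions $\xi_j=w_j^{-n}$ have holomorphic differences whose restrictions to $S$ define a nonzero class in $H^1(S,\mathcal{O})$.

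We may further arrange that
\begin{equation}
\label{eq:Ueda}
\xi_j-\xi_k=\sum_{l=0}^nc^l_{jk}w_j^l+O(|w_j|^{n+1}),
\end{equation}
where the $c^l$ are cocycles of real constants and $c^0$ is not a coboundary. Indeed, suppose that the terms of order less than $l$ have this form. Since $w_j-w_k=O(|w_j|^{n+1})$, the coefficient of $w_j^l$ is a holomorphic cocycle. The map $H^1(S,\mathbb{R})\to H^1(S,\mathcal{O})$ is bijective, so we can make this coefficient real and constant by subtracting holomorphic terms $a_j(z_j)w_j^l$ from $\xi_j$. We then redefine $w_j$ by $\xi_j=w_j^{-n}$.

The function $w=\sum\chi_jw_j$ equals $w_j+O(|w_j|^{n+1})$. Its level sets near $S$ are compact real surfaces, which we equip with the induced metrics. Solving the Laplace equation on each of them, we find smooth real functions $h^l_j$ which are harmonic on the level sets and satisfy $h^l_j-h^l_k=c^l_{jk}$. The surface $\{w=c\}$ is within $O(|c|^{n+1})$ of the complex curve $\{w_j=c\}$ in every $C^k$ norm. Hence $(h^l_j)_{z\bar z}=O(|w|^{n+1})$ in the coordinates $(z_j,w_j)$. Set
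\[
\xi=\sum_j\chi_j\Bigl(\xi_j-\sum_{l=0}^nh_j^lw_j^l\Bigr),\qquad R=|\xi|.
\]
By \eqref{eq:Ueda}, $\xi=\xi_j-H_j$, where $H_j$ is smooth across $S$ and $(H_j)_{z\bar z}=O(|w|^{n+1})$. On $S$, $H_j$ equals the real function $h=h_j^0$, and $dh$ is a nonzero harmonic form.

Now use $(z_j,\xi_j)$ as coordinates. Since $\partial/\partial\xi_j=-n^{-1}w_j^{n+1}\partial/\partial w_j$, all coefficients of $\ddbar\xi$ are $O(R^{-1-1/n})$. The vector $Z=\partial/\partial z_j+(1-\xi/\bar\xi)h_z\,\partial/\partial\xi_j$ satisfies
\[
Z\xi=-h_z\xi/\bar\xi+O(R^{-1/n}),\qquad Z\bar\xi=-h_z+O(R^{-1/n}),
\]
so its image in the $\xi$-plane is radial to leading order. Thus, if $F(\xi)$ has first and second derivatives of size $O(R^{-1})$ and $O(R^{-2})$,
\[
\ddbar(F\circ\xi)(Z,\bar Z)=|h_z|^2F_{RR}+O(R^{-2-1/n}).
\]
Let $\mathcal{C}$ be the part of $\{R\geq R_0,\ |\arg\xi|\leq\frac\pi4\}$ on which $|\arg w|<\frac{\pi}{3n}$. With $a=\frac1{2n}$, put
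\[
\Phi=-(\arg\xi)^2+R^{-a}+bR^{-a-2},\qquad\Psi=-\log R.
\]
Then
\[
\ddbar(\Phi+\epsilon\Psi)(Z,\bar Z)\geq R^{-a-2}\left(a(a+1)|h_z|^2+b_{z\bar z}\right)-CR^{-2-1/n},
\]
and (a)--(c) hold for large $R_0$.
\end{proof}

\begin{prop}
\label{prop:flat}
If $\Sigma$ is Levi-flat and has a transverse invariant measure $\nu$ with full support and no atoms, then $\Omega$ is not hyperconvex.
\end{prop}

\begin{proof}
We will construct $\Xi_\tau\in C_0^\infty(\Omega)$, equal to one on any given compact set when $\tau>0$ is small, such that
\begin{equation}
\label{eq:MA}
\int_\Omega|(dd^c\Xi_\tau)^2|\leq C
\end{equation}
independently of $\tau$. Suppose that this is done and that $u$ is a smooth, negative, strictly plurisubharmonic exhaustion. Integrate $\Xi_\tau^2\,dd^ce^u\wedge dd^cu$ by parts and apply the Cauchy-Schwarz inequality. This gives
\[
\int\Xi_\tau^2e^u(dd^cu)^2\leq\int d\Xi_\tau\wedge d^c\Xi_\tau\wedge dd^cu=-\int u\,(dd^c\Xi_\tau)^2.
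\]
The right side tends to zero by \eqref{eq:MA}, and the left side does not.

Cover $\Sigma$ by finitely many boxes. In box $j$, define $\ell_j(x)>0$ by $\nu([x-\ell_j(x),x+\ell_j(x)])=\tau$. This function has Lipschitz constant one, and it tends to zero locally uniformly as $\tau\to0$. Fix $k\in C_0^\infty((-\frac12,\frac12))$ with $k\geq0$ and $k(0)>0$, and set
\[
a_j(x)=\int k\left(\frac{x-y}{\ell_j(y)}\right)\frac{dy}{\ell_j(y)^2}.
\]
On the support of the integrand $\ell_j(y)$ is comparable to $\ell_j(x)$. Hence $a_j$ is comparable to $1/\ell_j$, and $|a_j^{(m)}|\leq C_m\ell_j^{-1-m}$. If $x_l=G(x_j)$ is a change of transverse coordinate, invariance of $\nu$ gives $\ell_l\circ G=G'\ell_j(1+O(\ell_j))$. Substituting $G(y)$ for $y$ in the integral for $a_l$ and differentiating in $x$, we obtain
\begin{equation}
\label{eq:a_invariance}
|(G'\cdot a_l\circ G-a_j)^{(m)}|\leq C\ell_j^{-m},\qquad m=0,1,2.
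\end{equation}
Put $q=\sum\chi_le^{-\phi_l}a_l(x_l)$. Define $\Xi_\tau=\beta(\delta\cdot q\circ\pi)$ near $\Sigma$, and extend it by one.

Fix $p\in\supp\chi_j$ and write $\ell=\ell_j(x_j(p))$. On the normal through $p$, $d\Xi_\tau$ is supported where $\delta$ is comparable to $\ell$. Take coordinates \eqref{eq:normal} centered at $p$. The proof of Lemma \ref{lem:coordinates} provides them with bounds uniform in $p$, and by \eqref{eq:g_phi} we may assume $g=\phi_j$ on the plaque. As $d^c\rho$ annihilates the normal vector, $d(x_j\circ\pi)=e^{-\phi_j}d^c\rho=d\re w$ along the plaque. Substitute $w=\ell v$. Since $G'=e^{\phi_j-\phi_l}$, \eqref{eq:a_invariance} shows that at the points in question
\[
\delta\cdot q\circ\pi=\ell\,a_j(x_j(p)+\ell\re v)\im v+O(\ell),
\]
with two derivatives in $(z,v)$. The main term is bounded in $C^2$ and independent of $z$. Hence $(dd^c\Xi_\tau)^2$ is $O(\ell)$ times the Euclidean volume form in $(z,v)$, which is $O(1/\ell)$ times the volume form of $M$. Its support meets the normal in a set of length $O(\ell)$, and \eqref{eq:MA} follows.
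\end{proof}

This completes the proof of Theorem \ref{thm:hyperconvex}.

\begin{rem}
\label{rem:threefold}
Let $M$ be the small resolution of $\{z_1z_2=z_3^2-z_4^4\}\subset\mathbb{C}^4$ obtained by blowing up the ideal $(z_1,z_3-z_4^2)$. The form $dz_4$ has no zeros on $M$. By Sard's theorem, $\rho=|z|^2-\epsilon\re z_4$ defines a smoothly bounded open set for almost every $\epsilon>0$. Its components are Stein and hyperconvex, with exhaustion $\rho$, although the exceptional rational curve lies in the boundary of one of them.
\end{rem}

\section{Estimates near Compact Curves}

From now on we assume the hypotheses of Theorem \ref{thm:Bergman}.

\begin{lem}
\label{lem:finite}
There are finitely many compact curves in $\Sigma$, and $\alpha\neq0$ on each.
\end{lem}

\begin{proof}
Each curve is open in $K$. If there were infinitely many, a limit of their normalized currents of integration would have support disjoint from all of them, contrary to Proposition \ref{prop:closed}.

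Near $S$, write $\Sigma$ as $\im w_j=\varphi_j(z_j)u^2+O(u^3)$ with $u=\re w_j$. The Levi form is a positive multiple of $(\varphi_j)_{z\bar z}u^2+O(u^3)$, so nondegeneracy means that $dd^c\varphi_j>0$. If $\alpha=0$, we may take $w_j=w_k+f_{jk}w_k^2+O(|w_k|^3)$ with $f_{jk}$ a holomorphic cocycle on $S$. Then $\varphi_j-\varphi_k=\im f_{jk}$. Write $\re f_{jk}=f_j-f_k$ with $f_j$ smooth. The forms $d^c\varphi_j+df_j$ define a global form on $S$ with positive differential, contradicting Stokes' theorem.
\end{proof}

Call $\gamma\in C^\infty_{1,0}(\overline\Omega)$ \emph{admissible} if $\partial\rho\wedge\gamma=0$ at each point of $\Sigma$, and \emph{reduced} if in addition $\dbar\gamma\wedge\omega=0$ on $\Omega$. Set
\[
Q(\gamma)=\norm{d\gamma}^2+\int_\Sigma\lambda|\gamma|^2.
\]
In dimension two, the following form of the Morrey-Kohn identity needs no K\"ahler hypothesis.

\begin{lem}
\label{lem:Morrey}
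If $\gamma$ is admissible, then $P\partial\gamma=0$. The forms $\partial\gamma$ with $\gamma$ reduced are dense in $\ker P$, and reduced forms satisfy $Q(\gamma)\leq C\norm{\partial\gamma}^2$.
\end{lem}

\begin{proof}
The space $\ker P$ is the closure of the forms $\partial\gamma$ with $\gamma$ compactly supported. For admissible $\gamma$ we have $|\partial\rho\wedge\gamma|\leq C\delta$, so $\partial(\beta(\delta/\epsilon)\gamma)\to\partial\gamma$ in $L^2$ as $\epsilon\to0$. The operator $f\mapsto i\ddbar f\wedge\omega$ is real and elliptic with no term of order zero, so its Dirichlet problem is uniquely solvable. Thus $\gamma+\partial f$ is reduced for some $f\in C^\infty(\overline\Omega)$ vanishing on $\Sigma$. This proves the first two claims.

If $\gamma$ is reduced, $\dbar\gamma$ is a primitive $(1,1)$-form, so $d\gamma\wedge d\bar\gamma=(|\partial\gamma|^2-|\dbar\gamma|^2)dV$. Write $\gamma=a\,\partial\rho$ on $\Sigma$. Stokes' theorem gives
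\[
\norm{\partial\gamma}^2-\norm{\dbar\gamma}^2=\frac14\int_\Sigma|a|^2\theta\wedge d\theta,
\]
and $\theta\wedge d\theta$ is a positive multiple of $\lambda$ times surface measure.
\end{proof}

Choose $\rho$ so that $\delta=\im\zeta$ near each curve $S$, and fix a small $r_0=e^{-t_0}$. A smooth retraction onto $S$, together with $t$ and $\vartheta$, identifies
\[
V=\Omega\cap\{r<r_0\}\quad\text{with}\quad S\times(t_0,\infty)\times(0,\pi).
\]
Let $|\cdot|_*$ and $dV_*$ refer to the product metric. This metric is comparable to $|dz_j|^2+|dw_j/w_j|^2$, so $dV_*$ is comparable to $r^{-2}dV$. The $L^2$ norm of a $(2,0)$-form may be computed, up to constants, in either metric. Let $\mathcal{F}$ be the foliation of $V$ defined by $d\vartheta=0$ and $dt=\alpha$, and let $d_{\mathcal{F}}$ denote the differential along its leaves. By \eqref{eq:log_zeta}, its tangent planes are within $O(r)$ of those of the curves $w_j=\text{const}$, and
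\begin{equation}
\label{eq:d_theta}
2i\,\partial\vartheta=\frac{dw_j}{w_j}+O(r).
\end{equation}

\begin{lem}
\label{lem:main}
Let $\gamma$ be admissible. The following hold with constants independent of $\gamma$.
\begin{enumerate}
\item Outside any fixed neighborhood of the compact curves, the integral of $|\gamma|^2+\delta^{-2}|\partial\rho\wedge\gamma|^2$ is at most $CQ(\gamma)$.
\item If $0\leq m(t,\vartheta)\leq1$ and $\int_0^\pi m\,d\vartheta\leq10r$, then $\int_Vm|\gamma|_*^2\,dV_*\leq CQ(\gamma)$, with $C$ independent of $m$.
\item $\int_V(\sin\vartheta)^{-2}|\partial\vartheta\wedge\gamma|_*^2\,dV_*\leq CQ(\gamma)$.
\item There is $A\in C^\infty(V)$, vanishing where $\sin\vartheta\leq r$, such that
\begin{equation}
\label{eq:A}
\int_V\left(|\gamma-A\,\partial\vartheta|_*^2+|d_{\mathcal{F}}A|_*^2+r^2|dA|_*^2+r^2|A|^2\right)dV_*\leq CQ(\gamma).
\end{equation}
\end{enumerate}
\end{lem}

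\begin{proof}
Let $\Omega'$ be the complement in $\Omega$ of the sets $V$ belonging to the various curves. We first prove (2)--(4) with $Q(\gamma)$ replaced by $Q_1=Q(\gamma)+\int_{\Omega'}|\gamma|^2$.

In a chart $(z,w)=(z_j,w_j)$, write
\[
\gamma=a\frac{dw}{w}+b\,dz=A_j\,\partial\vartheta+B_j\,dz.
\]
By \eqref{eq:d_theta}, $A_j=(2i+O(r))a$ and $B_j=b+O(r)a$, where the $O(r)$ factors are independent of $\gamma$. Since $\vartheta$ is locally constant on $\Sigma\setminus S$, $B_j$ vanishes on $\Sigma$. The definition of $Q$ and nondegeneracy give
\begin{equation}
\label{eq:components}
\int\left(\frac{|\dbar a|^2}{r^2}+|\dbar b|^2+\left|\frac{a_z}{w}-b_w\right|^2\right)dV+\int_\Sigma|a|^2\leq CQ(\gamma).
\end{equation}

Let $\chi=1-\beta(r/r_0)$. For fixed $z$, regard $\chi a$ as a function on a smoothly bounded planar domain which agrees with the slice of $\Omega$ on $\{r\leq2r_0\}$ and depends smoothly on $z$. Write $\chi a=f_0+f_1$, with $f_1$ harmonic and $f_0$ zero on the boundary. Since $\Delta f_0=4\partial_w(\chi a)_{\bar w}$, the energy estimate and Hardy's inequality give
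\[
\norm{\nabla f_0}+\norm{f_0/\delta}\leq C\norm{(\chi a)_{\bar w}}
\]
on the part of the slice in $V$. Area measure times $mr^{-2}$ is comparable to $mr^{-1}dr\,d\vartheta$, which assigns mass at most $Cl$ to a set of diameter $l$. By Carleson's embedding theorem and Green's formula, the integrals of $mr^{-2}|f_1|^2$ and $\delta|\nabla f_1|^2$ are therefore bounded by a multiple of the boundary integral of $|\chi a|^2$. Since $mr^{-2}\leq\delta^{-2}$, integrating in $z$ gives
\begin{equation}
\label{eq:a_estimate}
\int_V\left(mr^{-2}|a|^2+\delta|\nabla_wa|^2\right)dV\leq CQ_1
\end{equation}
within the chart. In particular, we may take $m=r$.

It follows from \eqref{eq:components} and \eqref{eq:a_estimate} that $\norm{\dbar(\chi B_j)}^2\leq CQ_1$. For a function with zero boundary values, the $L^2$ norms of $\dbar$ and of the gradient are proportional. Apply this first on slices, together with Hardy's inequality, and then in $\mathbb{C}^2$ after cutting off in $z$. On a slightly smaller chart we obtain
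\begin{equation}
\label{eq:B_estimate}
\int_V\left(\delta^{-2}|B_j|^2+|\nabla B_j|^2\right)dV\leq CQ_1.
\end{equation}
As $\delta=r\sin\vartheta$, (2) and (3) follow from \eqref{eq:a_estimate} and \eqref{eq:B_estimate}.

Where $\sin\vartheta\geq r$ we have $r^2\leq\delta$. Also $|b_w|\leq|(B_j)_w|+C|a|+Cr|a_w|$. Thus \eqref{eq:components}--\eqref{eq:B_estimate} control $a_z/r$ on this set, and they give
\[
\int_{\sin\vartheta\geq r}\left(|d_{\mathcal{F}}A_j|_*^2+r^2|dA_j|_*^2+r^2|A_j|^2\right)dV_*\leq CQ_1.
\]
On overlaps $A_j-A_k=O(r)B_k$. By \eqref{eq:B_estimate}, this difference and its differential have squared norms at most $CQ_1$ in the product metric. Set $A=\beta(r^{-1}\sin\vartheta)\sum\chi_jA_j$. The cutoff differs from one only on $\{\sin\vartheta\leq2r\}$. Its derivative along $\mathcal{F}$ is bounded, and its full derivative is at most $C/r$. The terms it contributes are therefore controlled by \eqref{eq:a_estimate}, with $m$ the characteristic function of this set. This proves (4) with $Q_1$.

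It remains to show that $\int_{\Omega'}|\gamma|^2\leq CQ(\gamma)$. If not, there are admissible $\gamma_k$ with $\int_{\Omega'}|\gamma_k|^2=1$ and $Q(\gamma_k)\to0$. By what we have proved, they are bounded in $L^2$ away from the curves. Locally on $\overline\Omega\setminus K$, their coefficients have Laplacians bounded in $W^{-1}$ and boundary values tending to zero in $L^2$, so they are bounded in $W^{1/2}$. A subsequence converges in $L^2_{\mathrm{loc}}(\overline\Omega\setminus K)$ to a holomorphic form. The extension of this form by zero across the nonempty set $\Sigma\setminus K$ is $\dbar$-closed, so the limit is zero.

The forms $i\gamma_k\wedge\bar\gamma_k$, restricted to $\Omega'$, define positive currents of fixed mass. They pull back to zero on $\Sigma$, they tend to zero near $\{r=r_0\}$, and their differentials tend to zero in $L^1(\Omega')$. A weak limit is thus a nonzero closed positive current supported in $\Sigma$ away from all compact curves. This contradicts Proposition \ref{prop:closed}.

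Hence $Q_1\leq CQ(\gamma)$. This gives (2)--(4) and the bound on $|\gamma|^2$ in (1). The rest of (1) follows from Hardy's inequality, because $\partial\rho\wedge\gamma$ vanishes on $\Sigma$ and $|\dbar(\partial\rho\wedge\gamma)|\leq C(|\gamma|+|\dbar\gamma|)$.
\end{proof}

\section{Sobolev Spaces and Weights}

As in \cite{BeCh00,Har24}, we replace Sobolev norms by weighted norms. Let $0<s<\frac12$. On a smoothly bounded domain,
\begin{equation}
\label{eq:embeddings}
C^{-1}\norm{\delta^{-s}f}\leq\norm{f}_{W^s}\leq C\left(\norm{f}+\norm{\delta^{1-s}\nabla f}\right)
\end{equation}
by Theorem 1.4.4.3 in \cite{Gri85} and Theorem C.2 in \cite{ChSh01}. For holomorphic $f$, Cauchy's estimates bound the right side by $C\norm{\delta^{-s}f}$.

\begin{lem}
\label{lem:Sobolev}
For $0<s<\frac12$, $P$ is continuous in $W^s_{2,0}(\Omega)$ if and only if $\delta^{-s}P\delta^s$ is bounded in $L^2$. In this case, every admissible $\gamma$ satisfies
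\begin{equation}
\label{eq:commutator}
\norm{P(\partial\log\delta\wedge\gamma)}\leq C\norm{\partial\gamma}.
\end{equation}
\end{lem}

\begin{proof}
The weighted bound implies the Sobolev bound by \eqref{eq:embeddings}. For the converse, decompose $f$ by a partition of unity subordinate to Whitney balls. Convolve each piece, in holomorphic coordinates, with a radial mollifier whose radius is a small multiple of that of the ball, and call the sum $Jf$. The mean value property gives $PJf=Pf$, and \eqref{eq:embeddings} gives $\norm{Jf}_{W^s}\leq C\norm{\delta^{-s}f}$.

By duality, $\delta^sP\delta^{-s}$ is also bounded. For bounded $f$, the three lines theorem bounds the holomorphic function $z\mapsto\langle P(\delta^{-z}f),\delta^{\bar z}\partial\gamma\rangle$ by $C\norm{f}\norm{\partial\gamma}$ on $|\re z|\leq s$. Differentiating at zero and using $P\partial\gamma=0$, we find $\norm{P((\log\delta)\partial\gamma)}\leq C\norm{\partial\gamma}$. The cutoff argument in Lemma \ref{lem:Morrey} shows that $P\partial((\log\delta)\gamma)=0$, and \eqref{eq:commutator} follows.
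\end{proof}

The next lemma is a converse to \eqref{eq:commutator}.

\begin{lem}
\label{lem:weights}
Let $\psi$ be a bounded real function, smooth on $\overline\Omega$ off the compact curves. Suppose that for every reduced $\gamma$ we have $\partial\psi\wedge\gamma\in L^2$ and
\begin{equation}
\label{eq:weight_condition}
|\langle e^{s\psi}f,\partial\psi\wedge\gamma\rangle|\leq C_0\norm{e^{s\psi}f}\norm{\partial\gamma}
\end{equation}
for all $|s|\leq\frac12$ and all $f$ in the range of $P$, where $C_0\geq1$. Then $\norm{e^{s\psi}Pe^{-s\psi}}\leq2$ for $|s|\leq1/(4C_0)$.
\end{lem}

\begin{proof}
The curves have real codimension two, so there are cutoffs vanishing near them which tend to one and whose gradients tend to zero in $L^2$. Hence $P\partial(e^{s\psi}\gamma)=0$, which means that
\[
\langle e^{s\psi}f,\partial\gamma\rangle=-s\langle e^{s\psi}f,\partial\psi\wedge\gamma\rangle.
\]
Let $P_s$ be the orthogonal projection onto $e^{s\psi}$ times the range of $P$. By \eqref{eq:weight_condition} and Lemma \ref{lem:Morrey}, $\norm{(I-P)P_s}\leq C_0|s|$. For orthogonal projections with $\norm{P-P_s}<1$ one has $\norm{P-P_s}=\norm{(I-P)P_s}$ (Theorem I.6.34 in \cite{Kat76}). Since $P_s$ is norm continuous in $s$, it follows that $\norm{P-P_s}\leq\frac14$ for $|s|\leq1/(4C_0)$.

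The projection $\Pi=e^{s\psi}Pe^{-s\psi}$ satisfies $P_s\Pi=\Pi$ and $\Pi^*P_{-s}=P_{-s}$. Therefore $\Pi=P_{-s}+(P_s-P_{-s})\Pi$, and $\norm{\Pi}\leq1+\frac12\norm{\Pi}$.
\end{proof}

\section{The Bergman Projection}

We can now prove the two halves of Theorem \ref{thm:Bergman}.

\begin{thm}
\label{thm:regularity}
If $G(S)$ is discrete for every compact curve $S\subset\Sigma$, then $P$ is continuous in $W^s_{2,0}(\Omega)$ for all sufficiently small $s>0$.
\end{thm}

\begin{proof}
Fix a large $t_1$. Choose a smooth function $\varphi$ with $0\leq\varphi'\leq1$, $\varphi=0$ for $t\leq t_1$, and $\varphi'=1$ for $t\geq t_1+1$. Let $\psi_1=\varphi(t)$ on each $V$ and $\psi_1=0$ elsewhere, and let $\psi_2=-\log\delta-\psi_1$. Let $\Theta$ be any smooth, eventually constant function with $0\leq\Theta'\leq1$. We will prove \eqref{eq:weight_condition} for $\Theta(\psi_1)$ and $\Theta(\psi_2)$, with $C_0$ independent of $\Theta$. Lemma \ref{lem:weights} and interpolation of weighted $L^2$ spaces then give $\norm{e^{s\psi}Pe^{-s\psi}}\leq2$ for $\psi=\Theta(\psi_1)+\Theta(\psi_2)$ and $0\leq s\leq1/(8C_0)$. Letting $\Theta$ tend to the identity and applying Lemma \ref{lem:Sobolev} will finish the proof.

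Near the curves, $\psi_2$ is $-\log\sin\vartheta$ plus a constant. Parts (1) and (3) of Lemma \ref{lem:main}, with Lemma \ref{lem:Morrey}, give $\norm{\partial\psi_2\wedge\gamma}\leq C\norm{\partial\gamma}$ for reduced $\gamma$. This settles $\Theta(\psi_2)$.

For $\psi=\Theta(\psi_1)$ we may work on a single $V$, where $\psi$ is a function of $t$ with $0\leq\psi'\leq1$. By Lemma \ref{lem:finite}, the periods of $\alpha$ form a group $\ell\mathbb{Z}$ with $\ell>0$. Let $\tilde S$ be the corresponding connected infinite cyclic cover, and let $h:\tilde S\to\mathbb{R}$ be a primitive of $\alpha$. The function $h$ is proper, and $\sigma=t-h$ is well defined on $V$ modulo $\ell$. The foliation $\mathcal{F}$ is given by the level sets of $(\sigma,\vartheta)$. These are parametrized by $p\mapsto(\bar p,h(p)+\sigma,\vartheta)$, where $\bar p\in S$ is the image of $p\in\tilde S$.

Let $\gamma$ be reduced, and take $A$ from Lemma \ref{lem:main}. Choose a nonnegative $k\in C_0^\infty((-\ell,\ell))$ whose translates by $\ell\mathbb{Z}$ sum to $1/\operatorname{area}(S)$. Then $\int_{\tilde S}k(h+c)=1$ for every constant $c$. For integers $n\geq t_1-1$, average $A$ along the leaves:
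\[
F_n(\sigma,\vartheta)=\int_{\tilde S}k(h(p)+\sigma-n)\,A(\bar p,h(p)+\sigma,\vartheta)\,d\operatorname{area}(p).
\]
This is a smooth compactly supported function on $(\mathbb{R}/\ell\mathbb{Z})\times(0,\pi)$.

There is a constant $c_1$ such that each set $\{|h-c|\leq\ell+1\}$ lies in a deck translate of one fixed smoothly bounded connected domain, which in turn lies in $\{|h-c|\leq c_1\}$. We take $t_1>t_0+c_1+1$. Let $q_n^2$ be the part of the integral in \eqref{eq:A} over $\{|t-n|\leq c_1\}$, so that $\sum q_n^2\leq C\norm{\partial\gamma}^2$. Let $\norm{\cdot}_n$ denote the $L^2$ norm on $\{|t-n|\leq1\}$ in the product metric, and put $\Gamma_n=F_n(\sigma,\vartheta)\partial\vartheta$. Poincar\'e's inequality on the leaves and differentiation under the integral give, respectively,
\begin{equation}
\label{eq:F_n}
\norm{\gamma-\Gamma_n}_n\leq Cq_n,\qquad\norm{\partial F_n/\partial\sigma}_{L^2}\leq Ce^nq_n.
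\end{equation}
By \eqref{eq:log_zeta}, $\partial\sigma\wedge\partial\vartheta=O(r)$. Hence
\begin{equation}
\label{eq:Gamma_n}
\norm{\partial\Gamma_n}_m\leq Ce^{n-m}q_n\quad\text{for }m\geq n.
\end{equation}

Using a partition of unity in $t$, write $e^{s\psi}\psi'=\sum_nk_n'$. Here $k_n=0$ for $t\leq n-1$, $k_n$ is constant for $t\geq n+1$, and $|k_n|+|k_n'|\leq Ce^{s\psi(n)}$. The forms $(1-\beta(t/T))k_n\Gamma_n$ have compact support in $\Omega$. When we apply $\partial$, the term containing the derivative of the cutoff has norm $O(T^{-1/2})$. Letting $T\to\infty$, we see that $P\partial(k_n\Gamma_n)=0$. So for $f$ in the range of $P$,
\[
\langle f,k_n'\partial t\wedge\gamma\rangle=\langle f,k_n'\partial t\wedge(\gamma-\Gamma_n)\rangle-\langle f,k_n\partial\Gamma_n\rangle.
\]
For $|s|\leq\frac12$, \eqref{eq:F_n} and \eqref{eq:Gamma_n} bound the absolute value of this expression by
\[
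Cq_n\sum_{m\geq n}e^{(n-m)/2}\norm{e^{s\psi}f}_m.
\]
Summing in $n$ and using Young's inequality proves \eqref{eq:weight_condition}.
\end{proof}

\begin{thm}
\label{thm:irregularity}
If $G(S)$ is not discrete for some compact curve $S\subset\Sigma$, then $P$ is not continuous in $W^s_{2,0}(\Omega)$ for any $s>0$.
\end{thm}

\begin{proof}
By interpolation it suffices to consider $s<\frac12$, so we need only disprove \eqref{eq:commutator}. We will do this by constructing nearly holomorphic forms which decay very slowly in $t$.

The real harmonic forms on $S$ with periods in $2\pi\mathbb{Z}$ form a lattice, which meets the line $\mathbb{R}\alpha$ only at zero. By Dirichlet's approximation theorem there is a sequence of lattice points $\tau\alpha+\epsilon\alpha'$ with $|\tau|\to\infty$, $0<\epsilon\to0$, and $\alpha'$ a unit vector orthogonal to $\alpha$. We may assume $\alpha'\to\alpha'_0$. All constants below are uniform along this sequence.

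There is a holomorphic one-form $\eta_0$ on $S$ such that $\int\alpha\wedge\eta_0\neq0$ and
\[
\mu_0=i\int\alpha_0'\wedge\eta_0\Big/\int\alpha\wedge\eta_0
\]
has nonzero real part. Otherwise the ratio of the two integrals, which is holomorphic in $\eta_0$, would be a real constant $c$. The real harmonic form $\alpha_0'-c\alpha$ would then annihilate all holomorphic forms and so would vanish. Changing the signs of $\tau$ and $\alpha'$ if necessary, we assume $\re\mu_0>0$.

For small $\epsilon$ there are numbers $\mu\to\mu_0$ and $(1,0)$-forms $\eta\to\eta_0$ in $C^\infty(S)$ with
\begin{equation}
\label{eq:eta}
d\eta+\epsilon(i\alpha'-\mu\alpha)\wedge\eta=0.
\end{equation}
To see this, put $\eta=\eta_0+\partial u$ with $u$ of mean zero. For $\mu$ near $\mu_0$, a Neumann series solves \eqref{eq:eta} modulo constant multiples of the area form, with $u=O(\epsilon)$ depending holomorphically on $\mu$. The remaining equation is $\int(i\alpha'-\mu\alpha)\wedge\eta=0$, and Rouch\'e's theorem provides a root tending to $\mu_0$.

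The function $\exp(i\int(\tau\alpha+\epsilon\alpha'))$ is single-valued on $S$. On $V$, let $E$ be its product with $\zeta^{i\tau}$, multiplied by a constant so that
\[
|E|=|\tau|^{1/2}e^{-|\tau|\vartheta'},
\]
where $\vartheta'=\vartheta$ if $\tau>0$ and $\vartheta'=\pi-\vartheta$ if $\tau<0$. Then $\int_0^\pi|E|^2d\vartheta\to\frac12$, and \eqref{eq:log_zeta} gives
\begin{equation}
\label{eq:dE}
\frac{dE}{E}=i\tau\frac{dw_j}{w_j}+i\epsilon\alpha'+O(|\tau|r).
\end{equation}
Set $T=\log|\tau|$, and define
\[
f=\beta(t-T)\,E\,(e^T\zeta)^{\epsilon\mu}\,\eta\wedge\partial\vartheta,
\]
where $\eta$ stands for the $(1,0)$ part of its pullback to $V$. We have $\norm{f}\leq C\epsilon^{-1/2}$. By \eqref{eq:log_zeta}, \eqref{eq:d_theta}, \eqref{eq:eta}, and \eqref{eq:dE}, $|\dbar f|_*\leq C|\tau|r|E|$, and $\dbar f$ vanishes for $t\leq T$.

For reduced $\gamma$ we may integrate $\langle f,\partial\gamma\rangle$ by parts. There is no contribution from $\Sigma$ by admissibility, and none from $t=\infty$ because $f$ decays. By the Cauchy-Schwarz inequality,
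\[
|\langle f,\partial\gamma\rangle|^2\leq C\int_{t\geq T}\tau^2re^{-|\tau|\vartheta'}dV_*\int_{t\geq T}|\tau|re^{-|\tau|\vartheta'}|\gamma|_*^2\,dV_*.
\]
The first integral is bounded. The second is at most $C\norm{\partial\gamma}^2$, by part (2) of Lemma \ref{lem:main} and Lemma \ref{lem:Morrey}. Hence $\norm{f-Pf}\leq C$.

Now choose a real $a\in C_0^\infty((0,\infty))$ with $\int a(x)e^{-\mu_0x}dx\neq0$, and consider the admissible form
\[
\gamma_0=a(\epsilon(t-T))\,E\,\partial\vartheta.
\]
On its support $|\tau|r\leq e^{-c/\epsilon}$. Thus \eqref{eq:d_theta} and \eqref{eq:dE} give $|\partial\gamma_0|_*\leq C\epsilon|E|$, and so $\norm{\partial\gamma_0}\leq C\epsilon^{1/2}$. Since $-\log\delta=t-\log\sin\vartheta$, we have
\[
g:=-\partial\log\delta\wedge\gamma_0=\partial t\wedge\gamma_0=a(\epsilon(t-T))\,E\left(\alpha^{1,0}\wedge\partial\vartheta+O(r)\right).
\]
It follows that $\norm{g}\leq C\epsilon^{-1/2}$, and that $\epsilon\langle f,g\rangle$ converges to a nonzero constant times
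\[
\int_0^\infty a(x)e^{-\mu_0x}dx\int_S\eta_0\wedge\alpha\neq0.
\]
If \eqref{eq:commutator} held, however, we would have
\[
|\langle f,g\rangle|\leq\norm{f}\norm{Pg}+\norm{f-Pf}\norm{g}\leq C+C\epsilon^{-1/2}.
\]
This is a contradiction.
\end{proof}

Both cases occur in every positive genus. The construction below is modelled on that of \cite{DiOh82}.

\begin{cor}
\label{cor:examples}
Let $S$ be a compact Riemann surface and let $\alpha\neq0$ be a real harmonic one-form on $S$. There is a Stein domain $\Omega_\alpha$ with real-analytic boundary in a ruled surface over $S$ which is not hyperconvex, and whose invariant Bergman projection is continuous in $W^s$ for some $s>0$ if and only if $[\alpha]$ is a real multiple of an integral class.
\end{cor}

\begin{proof}
Let $h_j$ be local primitives of $\alpha$. Form the line bundle with fiber coordinates $w_j=e^{h_j-h_k}w_k$, and compactify its fibers. The observation in the proof of Proposition \ref{prop:curve}, followed by approximation, gives a real-analytic function $b$ on $S$ such that $e^{b-h_j}$ is strictly subharmonic. Set
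\[
\Omega_\alpha=\{\im w_j>e^{b-h_j}|w_j|^2\}=\{y_j>0\},\qquad y_j=\im(-1/w_j)-e^{b-h_j}.
\]
The boundary is strictly pseudoconvex off the zero section $S$. The curve $S$ is nondegenerate by the formula in the proof of Lemma \ref{lem:finite}, and its harmonic form is $\alpha$. The function $-\log(|w_j|y_j)$ is globally defined, nonnegative, and strictly plurisubharmonic, and it tends to infinity at $\partial\Omega_\alpha\setminus S$. The function $h_j-\log|w_j|$ is globally defined, pluriharmonic, and bounded below, and it tends to infinity at $S$. Their sum shows that $\Omega_\alpha$ is Stein. Theorems \ref{thm:hyperconvex} and \ref{thm:Bergman} now apply.
\end{proof}

\end{document}
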